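\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\p}{\partial}
\newcommand{\Det}{\mathrm{Det}}
\begin{document}

\begin{center}
{\bf Hyperdeterminants and a classification of\\
integrable partial differential equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We classify the multidimensionally consistent equations
$\p^n u/\p x_1\cdots\p x_n=F$, $n\ge3$, in which $F$ is a permutation
invariant function of $x$, $u$ and the lower mixed derivatives, nonlinear
in those of order $n-1$. Up to a change of the unknown there are two for
$n=3$, one of them given by the hyperdeterminant, and none for $n\ge4$.
We deduce that the hyperdeterminant difference equation is inconsistent
for every $n\ge4$. We also find the contact symmetries of Steeb's
hyperdeterminant equation in every dimension and show that no contact
transformation linearizes it.

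\bigskip

The Bateman equation
$$
u_2^2u_{11}-2u_1u_2u_{12}+u_1^2u_{22}=0,
$$
where $u_i=\p u/\p x_i$ and so on, expresses the vanishing of a bordered
Hessian determinant with a zero in the corner [1]. Steeb [2] replaced the
determinant by the $2\times2\times2$ hyperdeterminant, kept the zero, and
arrived at
\begin{equation}\label{steeb}
\begin{split}
&u_1^2u_{23}^2+u_2^2u_{13}^2+u_3^2u_{12}^2\\
&-2(u_1u_2u_{13}u_{23}+u_1u_3u_{12}u_{23}+u_2u_3u_{12}u_{13})
+4u_1u_2u_3u_{123}=0 .
\end{split}
\end{equation}
He called this equation integrable. He stated without proof that its
symmetry group is $SL(3,{\mathbb R})$ and that, like the Bateman equation,
it becomes linear under a Legendre transformation.

Here we replace the single equation (\ref{steeb}) by the class
$u_{1\cdots n}=F$, with $n\ge3$ and the holomorphic function $F$ arbitrary,
and ask which members are integrable in the sense of multidimensional
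consistency. Our main result, statement (B) below, gives the complete list
under a nonlinearity assumption which all hyperdeterminant equations
satisfy. Equation (\ref{steeb}) is not on the list, but each of the two
equations on it is a simple modification of (\ref{steeb}): one either
puts $u$ in the corner or deletes the first line. We apply (B) to the
differential and difference equations given by the
$2\times\cdots\times2$ hyperdeterminant in (C) and (D). In (E) we compute
the symmetries of (\ref{steeb}) and of its analogues for all $n$, and find
that the two statements quoted from [2] do not hold.

The hyperdeterminant is due to Cayley [3], and the standard reference is
Gelfand et al [4]. For $n=3$ it defines the discrete CKP equation of
Kashaev [5] and Schief [6]. Tsarev and Wolf [7] proved the consistency of
this difference equation, using work of Holtz and Sturmfels [8]. They found
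by a numerical computation that consistency fails for $n=4$. That
computation needs the expanded hyperdeterminant, which was not available
for $n\ge5$. Classification by consistency goes back to Adler, Bobenko and
Suris [9,10]. The closest result to (B) is that of Petrera and Suris [11],
who characterize the symmetric discrete Darboux system among
three-dimensional maps given by power series close to the identity. They
remark that no consistent four-dimensional map is known. Adler and Shabat
[12] study consistent pairs of third order equations in two variables.
The two equations on our list and their consistency are classical. Both
are potential forms of the symmetric Darboux system of Egorov metrics
[13,14,15]. What is new is that there are no others.

Throughout, functions are holomorphic and statements are local. A function
is called nonzero if it does not vanish identically, and we then shrink the
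domain so that it vanishes nowhere. For a set $I$ of indices, $u_I$ is the
derivative of $u$ taken once with respect to each $x_i$, $i\in I$.

Let $n\ge3$ and $M=\{1,\dots,n\}$. We label the entries $a_I$ of a
$2\times\cdots\times2$ array by the subsets $I\subset M$ and put
$$
P(z)=\sum_{I\subset M}a_I\,z^{\bar I},\qquad
z^{\bar I}=\prod_{j\in M\setminus I}z_j .
$$
The hyperdeterminant $\Det\,a$ is the irreducible polynomial which vanishes
exactly when $P$, homogenized in each $z_j$, has a singular zero in
$({\mathbb P}^1)^n$. Under the action of $GL(2,{\mathbb C})^n$ on the array
it changes only by a nonzero factor [4, Chapter 14]. For $n=3$
\begin{align*}
\Det\,a={}&a_\emptyset^2a_{123}^2+a_1^2a_{23}^2+a_2^2a_{13}^2+a_3^2a_{12}^2
-2a_\emptyset a_{123}(a_1a_{23}+a_2a_{13}+a_3a_{12})\\
&-2(a_1a_2a_{13}a_{23}+a_1a_3a_{12}a_{23}+a_2a_3a_{12}a_{13})\\
&+4(a_\emptyset a_{12}a_{13}a_{23}+a_1a_2a_3a_{123}).
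\end{align*}
Given a function $\phi$ we consider the partial differential equation
\begin{equation}\label{hyp}
\Det\,a=0,\qquad a_\emptyset=\phi(u),\qquad a_I=u_I\quad(I\ne\emptyset).
\end{equation}
For $n=3$ and $\phi=0$ this is (\ref{steeb}). For $n=3$ and $\phi\ne0$,
completing the square turns it into
\begin{equation}\label{square}
\left(u_{123}-\frac{u_1u_{23}+u_2u_{13}+u_3u_{12}}{\phi}
+\frac{2u_1u_2u_3}{\phi^2}\right)^2
=-\frac4\phi\prod_{i<j}\left(u_{ij}-\frac{u_iu_j}{\phi}\right).
\end{equation}
For general $n$ we use the following description in place of an explicit
formula. A branch of (\ref{hyp}) is a local holomorphic solution $u_M=F$
for the highest derivative. We write $p_l=u_{M\setminus l}$.

{\bf (A)} {\it On every branch of (\ref{hyp}) all derivatives
$\p^2F/\p p_l\p p_m$ are nonzero. Near a generic point of the branch there
are functions $\lambda_1,\dots,\lambda_n$, which can replace
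$p_1,\dots,p_n$ as coordinates, such that}
\begin{equation}\label{lam}
P(\lambda)=0,\qquad \frac{\p P}{\p z_l}(\lambda)=0,\qquad
\frac{\p F}{\p u_I}=-\lambda^{\bar I}\quad(I\ne\emptyset,M).
\end{equation}

To see this fix $a_\emptyset$. The graph of the branch then has dimension
$2^n-2$. The arrays with a singular zero at a finite point $\lambda$ are
$$
P(z)=\sum_{|J|\ge2}b_J\prod_{j\in J}(z_j-\lambda_j),\qquad b_M=a_\emptyset,
$$
and depend on $2^n-2$ parameters. The Hessian $H$ of $P$ at $\lambda$ has
zero diagonal and off-diagonal entries $b_{ij}$. If all $b_{ij}=1$, then
$(H^{-1})_{lm}=1/(n-1)-\delta_{lm}\ne0$. So the arrays for which $H$ is
singular, or $H^{-1}$ has a zero entry, form a set of dimension less than
$2^n-2$.

The same is true of the arrays with a singular zero which has $m\ge1$
infinite coordinates. Indeed, a singular zero at a given point imposes
$n+1$ independent linear conditions on the $2^n$ entries. For $m\ge n-1$
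this leaves at most $(2^n-n-1)+1$ parameters. For $m\le n-2$ the conditions
do not force $a_\emptyset=0$, as is shown by a product of $n$ factors
$z_j-\mbox{const}$ two of which vanish at the point. Fixing $a_\emptyset$
then leaves at most $(2^n-n-2)+(n-m)$ parameters.

Thus a generic point of the branch is a smooth point of the hypersurface
(\ref{hyp}) at which $P$ has a finite singular zero $\lambda$, with $H$
invertible and no zero entry in $H^{-1}$. By the implicit function theorem
$\lambda$ continues as a critical point of $P$, and the branch is
$F=-\sum_{I\ne M}a_I\lambda^{\bar I}$. This gives (\ref{lam}), in
particular $\p F/\p p_l=-\lambda_l$. Differentiating the equations for the
critical point gives $\p\lambda/\p p=-H^{-1}$. Hence
$(\p^2F/\p p_l\p p_m)=H^{-1}$, which proves (A).

We now define consistency. Let $N=\{1,\dots,n+1\}$ and impose one equation
for each choice of $n$ of the $n+1$ variables,
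\begin{equation}\label{sys}
u_{N\setminus k}=F^k\bigl(x;\ u_I,\ I\subset N\setminus k,\ |I|\le n-1\bigr),
\qquad k\in N,
\end{equation}
where $x=(x_1,\dots,x_{n+1})$ and $u_\emptyset=u$. The functions $F^k$ need
not be related to each other. The derivatives of order $n-1$ are
$p_{kl}=p_{lk}=u_{N\setminus\{k,l\}}$, and $p_{kl}$ occurs only in $F^k$
and $F^l$. We write
$$
F^k_l=\frac{\p F^k}{\p p_{kl}},\qquad
F^k_{lm}=\frac{\p^2F^k}{\p p_{kl}\,\p p_{km}},
$$
and so on. Let $D_k$ be the total derivative with respect to $x_k$, with
derivatives of order $n$ eliminated by (\ref{sys}). Each equation yields a
value for $u_N$, namely
\begin{equation}\label{T}
T^k=D_kF^k=\sum_{l\ne k}F^k_lF^l+\frac{\p F^k}{\p x_k}
+\sum_{|I|\le n-2,\ k\notin I}u_{I\cup k}\frac{\p F^k}{\p u_I}.
\end{equation}
The system is {\it consistent} if $T^1=\dots=T^{n+1}$ identically in $x$
and the $u_I$ with $|I|\le n-1$.

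We call $F^k_{ll}$ a pure and $F^k_{lm}$, $l\ne m$, a mixed second
derivative. The system is {\it uniformly nonlinear} if the pure second
derivatives are all zero or all nonzero, the mixed ones are all zero or all
nonzero, and not both kinds are zero. This holds whenever the $F^k$ are
copies of one permutation invariant function which is not affine in the
derivatives of order $n-1$. By (A) it also holds whenever the $F^k$ are
branches of (\ref{hyp}). A substitution
\begin{equation}\label{sub}
u\mapsto W(x,u),\qquad W_u\ne0,
\end{equation}
multiplies each $p_{kl}$ by $W_u$ and adds terms of lower order. It
multiplies each $F^k$ by $W_u$ and adds terms affine in the $p_{kl}$. So it
preserves the form (\ref{sys}), consistency, and the vanishing or
nonvanishing of each second derivative.

{\bf (B)} {\it For $n\ge4$ no uniformly nonlinear system (\ref{sys}) is
consistent. For $n=3$ such a system is consistent if and only if, near a
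generic point, a substitution (\ref{sub}) takes it to
\begin{equation}\label{ckp}
u_{ijk}=2\sqrt{u_{ij}}\sqrt{u_{ik}}\sqrt{u_{jk}}
\end{equation}
for all triples of distinct indices, or to
\begin{equation}\label{ego}
u_{ijk}=\frac{u_{ij}u_{ik}}{2u_i}+\frac{u_{ij}u_{jk}}{2u_j}
+\frac{u_{ik}u_{jk}}{2u_k}
\end{equation}
for all such triples. No substitution (\ref{sub}) relates these two systems.}

Equation (\ref{ego}) is (\ref{steeb}) without its first line. Equation
(\ref{ckp}) is the hyperdeterminant equation with $\phi(u)=u$, since
$u=e^{-w}$ then turns (\ref{square}) into
$w_{123}^2=4w_{12}w_{13}w_{23}$. With $\beta_{ij}=\sqrt{u_{ij}}$ for
(\ref{ckp}) and $\beta_{ij}=u_{ij}/(2\sqrt{u_i}\sqrt{u_j})$ for
(\ref{ego}), both become the Darboux system
$\p\beta_{ij}/\p x_k=\beta_{ik}\beta_{jk}$. This is the compatibility
condition of the linear problem $\p\psi_i/\p x_j=\beta_{ij}\psi_j$, $i\ne j$.

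The last assertion of (B) holds because the pure second derivatives vanish
for (\ref{ego}) and not for (\ref{ckp}). Both systems are consistent, since
every way of computing $u_{1234}$ gives respectively
$$
\frac14\sum\sqrt{u_{ij}}\sqrt{u_{jk}}\sqrt{u_{kl}}\sqrt{u_{li}}
\qquad\mbox{and}\qquad
\frac18\sum\frac{u_{ij}u_{jk}u_{kl}}{u_ju_k},
$$
summed over the 24 orderings $(i,j,k,l)$ of $1,2,3,4$. The first of these
formulas is also given in [15].

For the converse let (\ref{sys}) be consistent and uniformly nonlinear.
From now on $i,j,k,l$ are distinct indices. Put
$$
\Delta_i=F^k_i-F^l_i,\qquad \Delta_j=F^k_j-F^l_j .
$$
By (\ref{T}) the variable $p_{ij}$ enters $T^k-T^l$ nonlinearly only
through $\Delta_iF^i+\Delta_jF^j$. Differentiating twice with respect to
$p_{ij}$, and then once with respect to $p_{ki}$, we obtain
\begin{gather}
\Delta_iF^i_{jj}+\Delta_jF^j_{ii}=0,\label{basic}\\
F^k_{ii}F^i_{jj}+F^k_{ij}F^j_{ii}+\Delta_iF^i_{jjk}=0.\label{basic2}
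\end{gather}
If the mixed second derivatives were zero, (\ref{basic2}) would give
$F^k_{ii}F^i_{jj}=0$, and the pure ones would be zero too. So the mixed
second derivatives are nonzero. Hence $\Delta_i\ne0$, because
$\p\Delta_i/\p p_{kj}=F^k_{ij}$, and likewise $\Delta_j\ne0$.

If $n\ge4$ there is a fifth index $m$. Applying
$\p^2/\p p_{ij}\p p_{im}$ to $T^k-T^l$ gives $\Delta_iF^i_{jm}=0$, a
contradiction. Therefore $n=3$.

{\it Suppose first that the pure second derivatives are nonzero.} We begin
with the dependence of the $F^k$ on the six variables $p_{ij}$. The other
variables are parameters for the moment, and ``constants'' may depend on
them. Put
$$
\rho=\frac{\Delta_j}{\Delta_i}=-\frac{F^i_{jj}}{F^j_{ii}},\qquad
r^k_{ij}=\frac{F^k_{ij}}{F^k_{ii}} .
$$
The second expression for $\rho$ shows that
$\p^2\log\rho/\p p_{ki}\p p_{lj}=0$. By the first expression this means
$F^k_{ij}F^l_{jj}/\Delta_j^2=F^k_{ii}F^l_{ij}/\Delta_i^2$, that is,
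\begin{equation}\label{rho1}
\rho^2=\left(\frac{F^i_{jj}}{F^j_{ii}}\right)^2=\frac{r^k_{ij}}{r^l_{ji}} .
\end{equation}
The four factors $F^i_{jj}$, $F^j_{ii}$, $r^k_{ij}$, $r^l_{ji}$ belong to
four different equations, and two of the six variables occur together in at
most one equation. Taking mixed second derivatives of the logarithm of
(\ref{rho1}), we see that each factor is a product of functions of one
variable. So is $\rho$. In particular $\p^2\log\rho/\p p_{ki}\p p_{li}=0$,
which reads
\begin{equation}\label{rho2}
\rho^2=r^k_{ij}r^l_{ij}.
\end{equation}
Comparison with (\ref{rho1}) gives $r^l_{ij}r^l_{ji}=1$. Since the indices
are arbitrary,
\begin{equation}\label{MA}
F^k_{ii}F^k_{jj}=(F^k_{ij})^2,\qquad\mbox{and hence}\qquad
(r^k_{ij}\,r^k_{jl}\,r^k_{li})^2=1 .
\end{equation}
Write $F=F^k$, $r=r^k_{ij}$ and $(p,q,s)=(p_{ki},p_{kj},p_{kl})$. Then
$F_{pq}=rF_{pp}$ and $F_{qq}=rF_{pq}$. Computing $F_{pqq}$ in two ways
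gives $r_q=rr_p$. With $r=r_1(p)r_2(q)r_3(s)$ this is
$r_2'/r_2^2=r_1'r_3$, so both sides are constant. Thus either $r$ does not
depend on $p$ and $q$, or
\begin{equation}\label{hopf}
r=-\frac{p-p_0}{q-q_0}
\end{equation}
with constants $p_0$, $q_0$.

We exclude the first alternative. If it holds, then by (\ref{rho2}) $\rho$
does not depend on $p_{ki}$. So $F^i_{jjk}=0$, and (\ref{basic2}) gives
$r^k_{ij}=\rho$. As $\rho$ does not depend on $p_{kl}$, the function
$r^k_{ij}$ is constant, and by (\ref{rho2}) so is $r^l_{ij}$. Moreover
$F^i_{jj}=-\rho F^j_{ii}$ depends on $p_{ij}$ only. We have shown that each
factor of the triple product in (\ref{MA}) is constant or of the form
(\ref{hopf}). Each of $p,q,s$ can then occur in only two factors, so the
three factors are of the same kind. Consequently, if the first alternative
holds once, it holds for all choices of indices. Then $F^i_{jj}$, a
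function of $p_{ij}$, is a constant multiple of $F^i_{kk}$, a function of
$p_{ik}$. So all second derivatives are constant and the $F^k$ are quadratic
polynomials. But now (\ref{T}) shows that $T^k$ contains the term
$\frac12F^k_{ll}F^l_{kk}\,p_{kl}^3$, whereas $T^i$ is at most quadratic in
$p_{kl}$. This is a contradiction.

So (\ref{hopf}) always holds. By (\ref{MA}) the two factors of the triple
product which contain a given variable shift it by the same constant. We
measure $p,q,s$ from these constants and obtain
$$
p^2F_{pp}=q^2F_{qq}=s^2F_{ss}=-pqF_{pq}=-psF_{ps}=-qsF_{qs}=:V .
$$
The identity $(F_{pp})_q=(F_{pq})_p$ gives $pV_p+qV_q=V$, and similarly for
the other two pairs. Hence $pV_p=qV_q=sV_s=V/2$. It follows that $F$ is a
nonzero constant multiple of $\sqrt{pqs}$ plus an affine function. Since
$F^i_{jj}/F^j_{ii}=-\Delta_j/\Delta_i$ does not depend on $p_{ij}$, this
variable has the same shift in $F^i$ and in $F^j$. The shift can therefore
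depend only on the parameters common to these two functions.

We return to the notation $u_{ij}$ for second derivatives. The system has
been reduced to
$$
u_{ijk}=F^l=2\gamma_l\,\beta_{ij}\beta_{ik}\beta_{jk}+G^l,\qquad
\beta_{ij}^2=u_{ij}-h_{ij}(x,u,u_i,u_j),
$$
where $\gamma_l=\gamma_l(x,u,u_i,u_j,u_k)\ne0$ and $G^l$ is affine in
$u_{ij},u_{ik},u_{jk}$. Write
$$
G^l-D_kh_{ij}=\mu_{ij,k}\,\beta_{ij}^2+\nu_{ij,k},\qquad
\mu_{ij,k}=\frac{\p G^l}{\p u_{ij}} .
$$
Here $\mu_{ij,k}$ contains no second derivatives, and $\nu_{ij,k}$ contains
only $\beta_{ik}^2$ and $\beta_{jk}^2$, in which it is affine. Then
$$
D_k\beta_{ij}=\gamma_l\,\beta_{ik}\beta_{jk}
+\frac12\mu_{ij,k}\,\beta_{ij}+\frac{\nu_{ij,k}}{2\beta_{ij}} .
$$
The $T^k$ are Laurent polynomials in the six $\beta_{ij}$. We compare in
$T^4=T^3=T^2=T^1$ the terms which are odd in each of
$\beta_{12},\beta_{13},\beta_{23}$ and even in the other three. After
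division by $\gamma_4\beta_{12}\beta_{13}\beta_{23}$ they give
$$
D_4\log\gamma_4^2+\sum_{i<j\le3}
\left(\mu_{ij,4}+\frac{\nu_{ij,4}}{\beta_{ij}^2}\right)
=2\mu_{12,4}=2\mu_{13,4}=2\mu_{23,4}.
$$
The variables $\beta_{12},\beta_{13},\beta_{23}$ occur only in the
denominators shown. So for all choices of indices
\begin{equation}\label{mu}
\nu_{ij,k}=0,\qquad \mu_{ij,k}=-D_k\log\gamma_k^2 .
\end{equation}
Since $\mu_{ij,k}$ contains no second derivatives, $\gamma_k$ depends on
$x$ and $u$ only. The coefficient of
$\beta_{13}\beta_{23}\beta_{14}\beta_{24}$ in $T^4=T^1$ gives
$\gamma_3\gamma_4=\gamma_1\gamma_2$. Together with its permutations this
shows that all $\gamma_k^2$ equal one function $\Gamma(x,u)$.

A substitution (\ref{sub}) replaces $\Gamma$ by $\Gamma/W_u$, so we may
assume $\Gamma=1$. By (\ref{mu}) the function $G^l$ then contains no second
derivatives, and
$$
G^l=D_kh_{ij}=D_jh_{ik}=D_ih_{jk}.
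$$
Hence $h_{ij}$ does not depend on $u_i,u_j$. Comparing coefficients of
$u_k$ shows that it does not depend on $u$, and $\p h_{ij}/\p x_k$ is
symmetric in $i,j,k$. Because of this symmetry the equations
$\p^2h/\p x_i\p x_j=h_{ij}$ prescribe unambiguously the Taylor coefficient
of $h(x)$ at every monomial involving two or more variables. With the
remaining coefficients set to zero the series converges, since those of the
$h_{ij}$ do. The substitution $u\mapsto u-h(x)$ removes $h_{ij}$ and $G^l$.
Finally the signs $\gamma_l=\pm1$ have product $1$, and changing the sign
of $\beta_{ij}$ changes those of $\gamma_k$ and $\gamma_l$. So we can make
all $\gamma_l=1$, and we have reached (\ref{ckp}).

{\it Suppose next that the pure second derivatives are zero.} Then
$$
u_{ijk}=F^l=t_l\,u_{ij}u_{ik}u_{jk}
+\sum\left(g_{i,jk}\,u_{ij}u_{ik}+e_{i,jk}\,u_{jk}\right)+f_l .
$$
The sum is over the cyclic permutations of $i,j,k$, the order of the
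indices after a comma is immaterial, and the coefficients depend on
$x,u,u_i,u_j,u_k$. The $T^k$ are polynomials in the six $u_{ij}$, and we
compare their coefficients. Each relation obtained also holds with the
indices permuted.

The monomial $u_{12}u_{13}u_{23}u_{14}u_{24}$ in $T^4=T^1$ gives
$t_3t_4=0$. The monomial $u_{13}u_{23}u_{14}u_{24}$ in $T^4=T^3$ gives
$t_4g_{4,12}=t_3g_{3,12}$. If $t_4\ne0$, then $t_3=g_{4,12}=0$ and the
mixed derivative $\p^2F^3/\p u_{14}\p u_{24}$ is zero, which is impossible.
So all $t_l$ are zero, and therefore all $g_{i,jk}$ are nonzero.

The monomial $u_{12}u_{13}u_{14}$ in $T^4=T^1$ and the monomial
$u_{12}u_{13}u_{24}$ in $T^4=T^1$ give
\begin{equation}\label{g}
\frac{\p\log g_{1,23}}{\p u_1}=-g_{1,24}-g_{1,34},\qquad
\frac{\p\log g_{1,23}}{\p u_2}=g_{2,34}-g_{2,14}.
\end{equation}
The left-hand sides do not depend on $u_4$. Exchanging $1$ and $2$ in the
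first relation, we see that both $g_{2,34}+g_{2,14}$ and
$g_{2,34}-g_{2,14}$ are independent of $u_4$. Thus $g_{i,jk}$ does not
depend on $u_j,u_k$. The second relation now shows that
$g_{i,jk}=g_i(x,u,u_i)$ is the same for all $j,k$. The first becomes
$\p g_i/\p u_i=-2g_i^2$, so that
$$
g_i=\frac1{2(u_i-c_i(x,u))} .
$$
The monomial $u_{12}u_{13}$ in $T^4=T^1$ gives, after division by $g_1$,
$$
2g_1D_4c_1+e_{4,12}+e_{4,13}=e_{4,23}.
$$
Adding the same relation with $1$ and $2$ exchanged we find
\begin{equation}\label{e}
e_{4,12}=-g_1D_4c_1-g_2D_4c_2 .
\end{equation}
The monomial $u_{12}u_{34}$ in $T^4=T^1$ gives
$$
\frac{\p e_{3,12}}{\p u_3}+g_1e_{1,34}+g_2e_{2,34}
=\frac{\p e_{2,34}}{\p u_2}+g_3e_{3,12}+g_4e_{4,12}.
$$
Let $X_i=\p/\p x_i+c_i\,\p/\p u$, so that
$D_ic_k=X_ic_k+(2g_i)^{-1}\p c_k/\p u$. When we insert (\ref{e}), each side
contains the term $-\sum_mg_m\,\p c_m/\p u$. What remains is
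$$
\sum_{i=1}^2\sum_{k=3}^4g_ig_k\,(X_ic_k-X_kc_i)=0 .
$$
For fixed $x$ and $u$ the $g_i$ are independent variables. So the vector
fields $X_i$ commute, and by the Frobenius theorem they have a common first
integral $W(x,u)$ with $W_u\ne0$. Since $D_iW=W_u(u_i-c_i)$, the
substitution $u\mapsto W$ makes all $c_i$ zero. By (\ref{e}) all $e_{i,jk}$
are then zero.

The monomial $u_{12}$ in $T^4=T^1=T^2$ now gives
$$
\frac{f_2}{2u_1}+\frac{f_1}{2u_2}=\frac{\p f_1}{\p u_2}=\frac{\p f_2}{\p u_1}.
$$
As $f_1$ does not depend on $u_1$, neither does $f_2/u_1$. So
$\p f_2/\p u_1=f_2/u_1$, and then $u_1f_1=u_2f_2$. Hence
$f_l=\kappa\,u_iu_ju_k$ with one function $\kappa(x,u)$. The term of $T^l$
without second derivatives is $u_iu_ju_kD_l\kappa$. Equality of these four
terms forces $\kappa=\kappa(u)$. Under $u\mapsto W(u)$ the left side minus
the right side of (\ref{ego}), call it $E$, changes into
$$
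W'\,\bigl(E+S(W)\,u_iu_ju_k\bigr),\qquad
S(W)=\frac{W'''}{W'}-\frac32\left(\frac{W''}{W'}\right)^2 .
$$
Our system is $E=\kappa\,u_iu_ju_k$, so a solution of $S(W)=-\kappa$ takes
it to (\ref{ego}). This completes the proof of (B).

We apply this to the hyperdeterminant. Equation (\ref{hyp}) is called
consistent if some choice of branches $F^k$ gives a consistent system
(\ref{sys}).

{\bf (C)} {\it Equation (\ref{hyp}) is consistent if and only if $n=3$ and
$\phi(u)=u+\mbox{\rm const}$. In particular (\ref{steeb}) is not
consistent.}

By (A) all second derivatives of the $F^k$ are nonzero. So consistency
requires $n=3$ and puts us in the first case of the proof of (B). For
$\phi=0$ the $F^k$ are quadratic in the $u_{ij}$, which was excluded there.
For $\phi\ne0$ we read off from (\ref{square}) that $\mu_{ij,k}=u_k/\phi$
and $\gamma_k^2=-1/\phi$. Then (\ref{mu}) gives $\phi'=1$. Conversely, if
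$\phi'=1$, the substitution $\phi(u)=e^{-w}$ leads to (\ref{ckp}). This
proves (C).

The difference equation of Tsarev and Wolf [7] requires the
hyperdeterminant to vanish on every elementary $n$-dimensional cube of the
lattice. To test its consistency one assigns values $\tau(K)$ to the
vertices $K\subset N$ of an $(n+1)$-dimensional cube. The values with
$|K|\le n-1$ are the initial data.

{\bf (D)} {\it Let $n\ge4$. For generic complex initial data there is no
choice of the remaining $n+2$ values for which the hyperdeterminants of all
$2n+2$ facets vanish.}

The data which admit such a choice form a constructible set. If (D) is
false, this set contains a nonempty Zariski open set $U$. For
$\epsilon\ne0$ introduce new variables $u_I$ by
$\tau(K)=\sum_{I\subset K}\epsilon^{|I|}u_I$. By the covariance under
$GL(2,{\mathbb C})^n$ the conditions on the facets become
$$
\Det(u_I)_{I\subset N\setminus k}=0,\qquad
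\Det(u_I+\epsilon u_{I\cup k})_{I\subset N\setminus k}=0,\qquad k\in N.
$$
Choose a ball $B$ of points $v=(u_I)_{|I|\le n-1}$ which for $\epsilon=1$
give data in $U$, and over which all roots $u_{N\setminus k}$ of the first
equations are given by finitely many holomorphic branches. Each $v\in B$
gives data in $U$ for all but finitely many $\epsilon$. So there are
branches $F^k$ and $\tilde F^k$ such that, along a sequence $\epsilon\to0$,
$$
u_{N\setminus k}=F^k(u_I),\qquad
\epsilon u_N=\tilde F^k(u_I+\epsilon u_{I\cup k})-F^k(u_I),\qquad k\in N.
$$
The last expression is holomorphic at $\epsilon=0$. Hence its first two
Taylor coefficients, $\tilde F^k-F^k$ and $D_k\tilde F^k$, do not depend on
$k$ at the point $v$. A ball is not a finite union of proper analytic
subsets, so for one choice of branches this holds on all of $B$.

The common value $\delta=\tilde F^k-F^k$ involves no $u_I$ with $k\in I$.
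As $k$ is arbitrary, $\delta$ depends on $u_\emptyset$ only. Rescaling a
slice of the array preserves $\Det=0$, so for $j\ne k$ both $F^k$ and
$\tilde F^k$ satisfy the Euler relation $\sum_{I\ni j}u_I\,\p F/\p u_I=F$.
Then so does $\delta$, and $\delta=0$. It follows that $D_kF^k$ does not
depend on $k$. Thus (\ref{hyp}) with $\phi(u)=u$ is consistent, contrary to
(C). This proves (D).

Inconsistency alone does not rule out a linearization. We therefore turn to
the symmetries of (\ref{steeb}) and of its analogues in higher dimensions.

{\bf (E)} {\it Let $n\ge3$ and $\phi=0$. The infinitesimal contact
symmetries of (\ref{hyp}) are exactly the vector fields
$$
\sum_{i=1}^n\xi_i(x_i)\frac{\p}{\p x_i}+(\alpha_1u+\alpha_0)\frac{\p}{\p u}
$$
with arbitrary functions $\xi_i$ and constants $\alpha_0,\alpha_1$. This
Lie algebra contains no copy of $sl(3)$. No contact transformation, in
particular no Legendre transformation, takes the equation to a linear one.}

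These fields are symmetries, because a change of $x_i$ rescales a slice of
the array and an affine change of $u$ rescales the whole array. Conversely,
let $Q(x,u,u_1,\dots,u_n)$ be the characteristic of a contact symmetry. It
satisfies the linearized equation on solutions, which by (\ref{lam}) is
$$
LQ=0,\qquad L=\sum_{\emptyset\ne I\subset M}\lambda^{\bar I}D_I,\qquad
D_I=\prod_{i\in I}D_i .
$$
In particular $Lu_i=0$ and $Lu=0$. The expression
$LQ-\sum_i(\p Q/\p u_i)Lu_i$ has order at most $n$. For $i\ne k$ the
derivatives $D_{M\setminus k}u_i$ are distinct and are not constrained by
the equation. They occur in this expression linearly, with coefficients
$D_k(\p Q/\p u_i)$. These coefficients must vanish, so $\p Q/\p u_i$ is a
function of $x_i$ alone. After subtracting a known symmetry we may assume
$Q=\eta(x,u)$.

Put $R_I=D_I\eta-\eta_uu_I$, so that
$\sum_{I\ne\emptyset}R_I\lambda^{\bar I}=0$. Among the $R_I$ only $R_M$
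contains the $p_l$, through the terms $\sum_lp_lD_l\eta_u$. By (\ref{lam})
$$
p_l=-\sum_{I\ni l,\ I\ne M}a_{I\setminus l}\,\lambda^{\bar I}.
$$
By (A) we may use the $\lambda_l$ as coordinates in place of the $p_l$ and
compare coefficients of $\lambda^{\bar I}$. We find
$$
R_I=\sum_{l\in I}a_{I\setminus l}\,D_l\eta_u,\qquad 1\le|I|\le n-1 .
$$
For $I=\{i\}$ this is $\p\eta/\p x_i=0$, since $a_\emptyset=0$. For
$I=\{i,j\}$ it is then $\eta''u_iu_j=2\eta''u_iu_j$. So
$\eta=\alpha_1u+\alpha_0$.

The symmetry algebra is thus a direct sum of $n+1$ algebras of vector
fields on a line. In each summand commuting elements are proportional. The
simple algebra $sl(3)$ would have to embed in one summand, and it cannot,
because it has a two-dimensional abelian subalgebra. For the same reason
every abelian subalgebra has dimension at most $n+1$. A linear partial
differential equation has an infinite-dimensional abelian algebra of
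symmetries, given by adding solutions, and a contact transformation would
carry this algebra over. This is the criterion of Kumei and Bluman [16],
and it completes the proof of (E).

Equation (\ref{steeb}) also lacks the Painlev\'e property, as a family of
exact solutions shows. Let $c>0$, $c\ne1$, and put
$$
u=x_2+cx_3+\int y(s)\,ds,\qquad s=x_1+x_2+x_3 .
$$
After division by $4y(y+1)(y+c)$ and expansion in partial fractions,
(\ref{steeb}) becomes
$$
y''+\left(\frac{\sigma_1}{y}+\frac{\sigma_2}{y+1}
+\frac{\sigma_3}{y+c}\right)y'^2=0,
$$
where
$$
\sigma_1=\frac{(1-c)^2}{4c},\qquad\sigma_2=\frac{c^2}{4(1-c)},\qquad
\sigma_3=\frac1{4c(c-1)} .
$$
It is solved by
$$
s-s_0=C\int_0^yt^{\sigma_1}(t+1)^{\sigma_2}(t+c)^{\sigma_3}\,dt
$$
with constants $s_0$ and $C\ne0$. Near the movable, noncharacteristic plane
$s=s_0$ the derivative $u_1=y$ behaves like a multiple of
$(s-s_0)^{4c/(1+c)^2}$. The exponent takes every value between $0$ and $1$,
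so (\ref{steeb}) has movable branch points of infinite order.

\bigskip

[1] Fairlie D. B., Govaerts J. and Morozov A.,
Universal field equations with covariant solutions,
{\it Nuclear Phys. B} {\bf 373} (1992) 214-232.

[2] Steeb W.-H., Hyperdeterminant and an integrable partial differential
equation, arXiv:1108.4261 (2011).

[3] Cayley A., On the theory of linear transformations,
{\it Camb. Math. J.} {\bf 4} (1845) 193-209.

[4] Gelfand I. M., Kapranov M. M. and Zelevinsky A. V.,
Discriminants, Resultants, and Multidimensional Determinants,
Birkh\"auser, Boston (1994).

[5] Kashaev R. M., On discrete three-dimensional equations associated with
the local Yang-Baxter relation,
{\it Lett. Math. Phys.} {\bf 38} (1996) 389-397.

[6] Schief W. K., Lattice geometry of the discrete Darboux, KP, BKP and CKP
equations. Menelaus' and Carnot's theorems,
{\it J. Nonlinear Math. Phys.} {\bf 10} Suppl. 2 (2003) 194-208.

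[7] Tsarev S. P. and Wolf T., Hyperdeterminants as integrable discrete
systems, arXiv:0903.3864 (2009).

[8] Holtz O. and Sturmfels B., Hyperdeterminantal relations among symmetric
principal minors, {\it J. Algebra} {\bf 316} (2007) 634-648.

[9] Adler V. E., Bobenko A. I. and Suris Yu. B., Classification of
integrable equations on quad-graphs. The consistency approach,
{\it Comm. Math. Phys.} {\bf 233} (2003) 513-543.

[10] Adler V. E., Bobenko A. I. and Suris Yu. B., Classification of
integrable discrete equations of octahedron type, arXiv:1011.3527 (2010).

[11] Petrera M. and Suris Yu. B., On the classification of
multidimensionally consistent 3D maps, arXiv:1509.03129 (2015).

[12] Adler V. E. and Shabat A. B., Towards the theory of integrable
hyperbolic equations of third order, arXiv:1206.4170 (2012).

[13] Darboux G., Le\c{c}ons sur les syst\`emes orthogonaux et les
coordonn\'ees curvilignes, 2nd edition, Gauthier-Villars, Paris (1910).

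[14] Tsarev S. P., Classical differential geometry and integrability of
systems of hydrodynamic type, arXiv:hep-th/9303092 (1993).

[15] Xue L., Ferapontov E. V. and Pavlov M. V., Lagrangian formulation of
the Darboux system, arXiv:2603.05211 (2026).

[16] Kumei S. and Bluman G. W., When nonlinear differential equations are
equivalent to linear differential equations,
{\it SIAM J. Appl. Math.} {\bf 42} (1982) 1157-1173.

\end{document}
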